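# A short proof of the convergence of GUE characteristic polynomials to fractional Brownian motion with $H=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov, Khoruzhenko and Simm showed by Riemann–Hilbert analysis that, on mesoscopic scales $1/d_N$ with $d_N=o(N/\log N)$, the logarithm of the characteristic polynomial of an $N\times N$ GUE matrix converges to a regularized fractional Brownian motion with Hurst index zero. We derive this theorem from one integration by parts, in the whole range $1\ll d_N\ll N$. The only fact about random matrices that we use is the formula for the joint density of the eigenvalues. Convergence in the space of continuous functions, and convergence of the Fourier coefficients to white noise, follow from the same identity.

## 1. Introduction

Let $\mathcal H$ be an $N\times N$ matrix from the Gaussian Unitary Ensemble (GUE), that is, a random Hermitian matrix with density proportional to $\exp(-2N\operatorname{Tr}\mathcal H^2)$. Its unordered eigenvalues have the joint density [1, Section 2.5]

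$$
p(\lambda_1,\dots,\lambda_N)=\frac1{Z_N}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{j}e^{-2N\lambda_j^2}. \tag{1.1}
$$

For large $N$ they fill $[-1,1]$, with gaps of order $1/N$ in the bulk. Our subject is the random function

$$
D_N(z)=-\log|\det(\mathcal H-zI)|
$$

on *mesoscopic* scales, which are small compared with the spectrum and large compared with the gaps. Fyodorov, Khoruzhenko and Simm [8] discovered that its fluctuations on these scales are described by the following process.

**Definition.** Fix $\eta>0$. The regularized fractional Brownian motion with Hurst index $H=0$ is the continuous centered Gaussian process $B_0^{(\eta)}$ on $\mathbb R$ with covariance

$$
\mathbb E\{B_0^{(\eta)}(t)B_0^{(\eta)}(u)\}=\phi(t)+\phi(u)-\phi(t-u),\qquad \phi(t)=\frac14\log\Big(1+\frac{t^2}{4\eta^2}\Big). \tag{1.2}
$$

The proof in [8] computes the asymptotics of a Hankel determinant by Riemann–Hilbert steepest descent, on contours that collapse onto the real axis. Lambert [12] extended the result to one-cut unitary invariant ensembles on power scales, using cumulants and asymptotics of the correlation kernel. Breuer and Duits [5] studied mesoscopic cumulants through Jacobi matrices.

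Another line of work uses the resolvent. It goes back to Boutet de Monvel and Khorunzhy [4], who treated real Gaussian matrices by a recursion for joint moments. Lodhia and Simm [14] wrote the increments of $D_N$ as integrals of the trace of the resolvent, as we shall do. They obtained the limit $B_0^{(\eta)}$ for Wigner matrices on scales $N^{-\alpha}$ with $\alpha<1/3$. He and Knowles [10] proved the central limit theorem for the resolvent for all $\alpha<1$. Both [14] and [10] rely on the local semicircle law.

Closest to the present paper is Johansson's method of loop equations [11]. Bourgade, Mody and Pain [2] combined the equations of the loop hierarchy with a stability analysis to prove an optimal local law, and then used that law to control the errors in Johansson's argument. The recent papers [3, 7] also pass from a local law to Gaussian fluctuations. So does Peilen [16], who reaches all mesoscopic scales by energy methods.

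Here we put the loop equation in a form that has no quadratic error term, and whose remainder is bounded for *every* configuration of eigenvalues. One choice of observable then bounds the variance, and a second gives the Gaussian limit.

## 2. Main results

Fix $x_0\in(-1,1)$ and $\eta>0$, and let $d=d_N$ satisfy

$$
d_N\to\infty,\qquad d_N/N\to0. \tag{2.1}
$$

Following [8], put

$$
z_t=x_0+\frac{i\eta-t}{d},\qquad W_N(\tau)=D_N(z_\tau)-D_N(z_0),\qquad \tilde W_N=W_N-\mathbb E W_N .
$$

**Theorem 2.1.** *Assume (2.1). For any $\tau_1,\dots,\tau_n\in\mathbb R$,*

$$
\big(\tilde W_N(\tau_1),\dots,\tilde W_N(\tau_n)\big)\ \overset{d}{\Longrightarrow}\ \big(B_0^{(\eta)}(\tau_1),\dots,B_0^{(\eta)}(\tau_n)\big),\qquad N\to\infty .
$$

This is the main result of [8] (Theorem 2.2 there). The hypothesis $d_N=o(N/\log N)$ is weakened to $d_N=o(N)$, as anticipated in [14]. Our contribution is the proof, whose idea is as follows.

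Let $s$ be the normalized trace of the resolvent. The loop equation evaluates $\mathbb E\{(s-m_+)(s-m_-)\Psi\}$ for an observable $\Psi$, where $m_\pm$ are the roots of the quadratic equation of the semicircle law. The usual step is to replace $s-m_-$ by $m_+-m_-$. This leaves the error $(s-m_+)^2$, for which a local law is needed. We take $\Psi=\Phi/(s-m_-)$ instead. The division is harmless because $s$ and $m_-$ lie in opposite half-planes. It also cancels the factor $\operatorname{Im}s$ that appears in bounds on derivatives of $s$, so no a priori estimate is required.

The ingredients have precedents. Division by this random factor is familiar from work on the rate of convergence to the semicircle law, where it is combined with Schur complements; see Götze and Tikhomirov [9]. Testing the loop equation against complex conjugates is the method of [2], and in the bulk Corollary 3.2 below is, up to constants, a special case of the local law proved there. Our last step is Stein's identity, applied to eigenvalue statistics in [6, 13], in the characteristic-function form used in [15]. What we have not found elsewhere is the division carried out inside the exact loop equation with an arbitrary observable, which lets one identity do all the work.

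The next two statements contain the other mesoscopic results of [8] (Theorems 2.3 and 2.4 there). We do not treat the separate macroscopic theorem of that paper.

**Theorem 2.2.** *Assume (2.1). For every compact interval $J$, the process $\tilde W_N$ converges in law to $B_0^{(\eta)}$ in $C(J)$, and therefore in $L^2(J)$.*

For a smooth complex function $\xi$ with compact support in $(0,\infty)$, define

$$
c_N(\xi)=\int_0^\infty\frac{\xi(k)}{\sqrt k}\operatorname{Tr}e^{-ikd(\mathcal H-x_0I)}\,\mathrm dk .
$$

**Theorem 2.3.** *Assume (2.1), and let $\xi_1,\dots,\xi_n$ be such functions. The vector $(c_N(\xi_j)-\mathbb Ec_N(\xi_j))_{j=1}^n$ converges in distribution to the centered complex Gaussian vector $Z$ with*

$$
\mathbb E\{Z_jZ_l\}=0,\qquad \mathbb E\{Z_j\overline{Z_l}\}=\int_0^\infty\xi_j(k)\overline{\xi_l(k)}\,\mathrm dk .
$$

*If also $d_N\ge N^\alpha$ for some $\alpha>0$, then $\mathbb Ec_N(\xi_j)\to0$.*

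Section 3 contains the complete proofs of Theorems 2.1 and 2.2. Theorem 2.3 is deduced in Section 4.

## 3. Mesoscopic regime

We write $\|Y\|=(\mathbb E|Y|^2)^{1/2}$ and $\partial_j=\partial/\partial\lambda_j$.

### 3.1. A linear form of the loop equation

For nonreal $z$ define

$$
s(z)=\frac1N\sum_{j=1}^N\frac1{\lambda_j-z},\qquad \mathcal L_z=\sum_{j=1}^N\frac1{\lambda_j-z}\,\partial_j .
$$

Now let $y=\operatorname{Im}z>0$. The roots of $m^2+4zm+4=0$ are

$$
m_\pm(z)=-2z\pm2i\sqrt{1-z^2},
$$

with the principal square root. They are analytic in the upper half-plane and near $(-1,1)$. Put

$$
q(z)=s(z)-m_-(z),\qquad b(z)=-\operatorname{Im}m_-(z)=2y+2\operatorname{Re}\sqrt{1-z^2}.
$$

Both $b$ and $\operatorname{Im}s$ are positive, and $\operatorname{Im}q=\operatorname{Im}s+b$. Hence, for every configuration of eigenvalues,

$$
|q|\ge b\qquad\text{and}\qquad |q|\ge\operatorname{Im}s. \tag{3.1}
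$$

**Lemma 3.1.** *Let $y=\operatorname{Im}z>0$, and let $\Phi:\mathbb R^N\to\mathbb C$ be a bounded $C^1$ function with bounded gradient. With $s,m_+,q,b$ evaluated at $z$,*

$$
N^2\,\mathbb E\{(s-m_+)\Phi\}=\mathbb E\Big\{\frac{\mathcal L_z\Phi}{q}\Big\}+\mathbb E\{r\Phi\}, \tag{3.2}
$$

*where $r=r(z)=-q^{-2}\mathcal L_zs$ satisfies $|r|\le 1/(by^2)$ everywhere on $\mathbb R^N$.*

*Proof.* Let $g_j=(\lambda_j-z)^{-1}$. Then $(g_i-g_j)/(\lambda_i-\lambda_j)=-g_ig_j$ and $\lambda_jg_j=1+zg_j$. From (1.1),

$$
\begin{aligned}
\sum_j\partial_j(g_jp)&=\Big(-\sum_jg_j^2+\sum_{i\ne j}\frac{g_i-g_j}{\lambda_i-\lambda_j}-4N\sum_j\lambda_jg_j\Big)p\\
&=-N^2(s^2+4zs+4)\,p=-N^2(s-m_+)\,q\,p .
\end{aligned}
$$

Multiply by $\Phi/q$ and integrate by parts over $\mathbb R^N$. There are no boundary terms: $p$ is a polynomial times a Gaussian, and $\Phi/q$ and its gradient are bounded by (3.1). We obtain $N^2\mathbb E\{(s-m_+)\Phi\}=\mathbb E\{\mathcal L_z(\Phi/q)\}$, which is (3.2).

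Since $|g_j|\le1/y$ and $|g_j|^2=\operatorname{Im}g_j/y$, we have

$$
|\mathcal L_zs|,\ |\mathcal L_z\bar s|\ \le\ \frac1N\sum_j|g_j|^3\ \le\ \frac{\operatorname{Im}s}{y^2}. \tag{3.3}
$$

By (3.1), $|q|^2\ge b\operatorname{Im}s$, and the bound on $r$ follows. $\square$

**Corollary 3.2.** *For every $N$ and every $z$ with $y=\operatorname{Im}z>0$,*

$$
\|s(z)-m_+(z)\|\le\frac1{Ny}+\frac1{b(z)N^2y^2}. \tag{3.4}
$$

*Proof.* Take $\Phi=\overline{s-m_+}$ in (3.2). By (3.1) and (3.3), $|\mathcal L_z\Phi/q|\le y^{-2}$. So $v=\|s-m_+\|$ satisfies $v^2\le A^2+Bv$, where $A$ and $B$ are the two terms on the right of (3.4). This implies $v\le A+B$. $\square$

### 3.2. The covariance kernel

Let $\varepsilon_N=1/d+d/N$, which tends to zero by (2.1). We write $Y=\mathcal O(\varepsilon_N)$ if $\|Y\|\le C\varepsilon_N$ for all large $N$. Uniformly for $\zeta$ in compact subsets of the upper half-plane,

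$$
m_\pm(x_0+\zeta/d)=m_\pm(x_0)+O(1/d),\qquad b(x_0+\zeta/d)\to2\sqrt{1-x_0^2}>0. \tag{3.5}
$$

**Lemma 3.3.** *Uniformly for $t,u$ in compact subsets of $\mathbb R$,*

$$
\operatorname{Re}\frac{\mathcal L_{z_t}D_N(z_u)}{Nd\,q(z_t)}=\phi'(t-u)+\mathcal O(\varepsilon_N).
$$

*Proof.* We have $\partial_jD_N(w)=-\frac12[(\lambda_j-w)^{-1}+(\lambda_j-\bar w)^{-1}]$. Partial fractions give

$$
\frac{\mathcal L_{z_t}D_N(z_u)}{Nd}=\frac{s(z_t)-s(z_u)}{2(t-u)}+\frac{s(z_t)-\overline{s(z_u)}}{2(t-u-2i\eta)}, \tag{3.6}
$$

where the first quotient is defined by continuity at $t=u$.

By (3.4) and (3.5), the analytic function $S(\zeta)=s(x_0+\zeta/d)-m_+(x_0)$ is $\mathcal O(\varepsilon_N)$, uniformly on compact subsets of the upper half-plane. By Cauchy's formula and Minkowski's inequality, so is $S'$. The first term in (3.6) is the average of $-S'/2$ over the segment from $i\eta-u$ to $i\eta-t$, so it is $\mathcal O(\varepsilon_N)$.

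Since $\overline{m_+(x_0)}=m_-(x_0)$, we also have $\overline{s(z_u)}=m_-(z_t)+\mathcal O(\varepsilon_N)$. The numerator of the second term is therefore $q(z_t)+\mathcal O(\varepsilon_N)$.

Divide (3.6) by $q(z_t)$, whose modulus is bounded below by (3.1) and (3.5). The result is $\frac12(t-u-2i\eta)^{-1}+\mathcal O(\varepsilon_N)$. Finally, $\frac12\operatorname{Re}(v-2i\eta)^{-1}=\phi'(v)$ for real $v$. $\square$

### 3.3. Proof of Theorems 2.1 and 2.2

Define

$$
V_N(t)=\frac Nd\big(s(z_t)-m_+(z_t)\big),\qquad U_N(\tau)=-\int_0^\tau\operatorname{Re}V_N(t)\,\mathrm dt .
$$

The derivative of $D_N(z_t)$ in $t$ is $-(N/d)\operatorname{Re}s(z_t)$, so $W_N-U_N$ is nonrandom.

*Proof of Theorem 2.1.* Fix real numbers $a_1,\dots,a_n$ and put

$$
X=\sum_ka_kU_N(\tau_k),\qquad \sigma^2=\operatorname{Var}\sum_ka_kB_0^{(\eta)}(\tau_k).
$$

Then $\sum_ka_k\tilde W_N(\tau_k)=X-\mathbb EX$. By the Cramér–Wold device, it suffices to show that $\mathbb EX\to0$ and that $X$ converges in distribution to $\mathcal N(0,\sigma^2)$.

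For each $N$, $X$ is a bounded smooth function of the eigenvalues with bounded gradient. We may therefore apply (3.2) with $z=z_t$ and $\Phi=\psi(X)$, for any real $C^1$ function $\psi$. Divide by $Nd$, take real parts and apply $-\sum_ka_k\int_0^{\tau_k}\mathrm dt$. This gives

$$
\mathbb E\{X\psi(X)\}=\mathbb E\{T\psi'(X)\}+\mathbb E\{R\,\psi(X)\}, \tag{3.7}
$$

where

$$
T=-\sum_ka_k\int_0^{\tau_k}\operatorname{Re}\frac{\mathcal L_{z_t}X}{Nd\,q(z_t)}\,\mathrm dt,\qquad R=-\sum_ka_k\int_0^{\tau_k}\frac{\operatorname{Re}r(z_t)}{Nd}\,\mathrm dt .
$$

By linearity, (3.7) also holds for complex $\psi$.

Lemma 3.1 with $y=\eta/d$, together with (3.5), gives $|R|\le Cd/N$. Up to a nonrandom constant, $X$ equals $\sum_la_l[D_N(z_{\tau_l})-D_N(z_0)]$. Lemma 3.3 therefore gives

$$
T=\sum_{k,l}a_ka_l\int_0^{\tau_k}\big[\phi'(t)-\phi'(t-\tau_l)\big]\mathrm dt+\mathcal O(\varepsilon_N)=\sigma^2+\mathcal O(\varepsilon_N),
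$$

because the integral equals $\phi(\tau_k)+\phi(\tau_l)-\phi(\tau_k-\tau_l)$, the covariance in (1.2).

The choice $\psi=1$ in (3.7) shows that $\mathbb EX=O(d/N)$. The choice $\psi(x)=e^{i\theta x}$ shows that $\chi(\theta)=\mathbb Ee^{i\theta X}$ satisfies

$$
|\chi'(\theta)+\sigma^2\theta\,\chi(\theta)|\le C(1+|\theta|)\,\varepsilon_N,\qquad\theta\in\mathbb R .
$$

Integrating the derivative of $e^{\sigma^2\theta^2/2}\chi(\theta)$ from $0$, where $\chi(0)=1$, we conclude that

$$
\big|\mathbb Ee^{i\theta X}-e^{-\sigma^2\theta^2/2}\big|\le C(|\theta|+\theta^2)\Big(\frac1{d_N}+\frac{d_N}N\Big). \tag{3.8}
$$

The right side tends to zero by (2.1). $\square$

*Proof of Theorem 2.2.* We may assume that $0\in J$. By (3.4) and (3.5), $\|V_N(t)\|\le C$ on $J$. Hence

$$
\mathbb E|\tilde W_N(t)-\tilde W_N(u)|^2\le C|t-u|^2,\qquad t,u\in J .
$$

By Kolmogorov's criterion, continuous processes that vanish at $0$ and satisfy this bound form a tight family in $C(J)$. Theorem 2.1 identifies the limit. $\square$

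**Remark 3.4.** The Riemann–Hilbert analysis in [8] also yields exponential moments, and their limits can be read from (3.7) as well. Since $|\lambda_j-z_u|^{-1}\le(1+|t-u|/\eta)|\lambda_j-z_t|^{-1}$, for bounded $t,u$ we have

$$
|\mathcal L_{z_t}D_N(z_u)|\le CNd\operatorname{Im}s(z_t).
$$

By (3.1), $|T|\le C$ for every configuration. Taking $\psi(x)=e^{\theta x}$ in (3.7) shows that the derivative of $\log\mathbb Ee^{\theta X}$ is at most $C(1+|\theta|)$ in modulus. All exponential moments are thus bounded in $N$. By uniform integrability, $\mathbb E\exp\sum_k\alpha_k\tilde W_N(\tau_k)$ converges to its Gaussian value for all complex $\alpha_k$.

## 4. Convergence to white noise

This section proves Theorem 2.3. Given $\xi$, let $h$ be the real Schwartz function whose Fourier transform $\hat h(k)=\int h(t)e^{-ikt}\,\mathrm dt$ satisfies

$$
\hat h(k)=-ik^{-1/2}e^{\eta k}\xi(k),\qquad \hat h(-k)=\overline{\hat h(k)},\qquad k>0. \tag{4.1}
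$$

We have

$$
\frac Nd\,s(z_t)=i\int_0^\infty e^{-\eta k-ikt}\operatorname{Tr}e^{-ikd(\mathcal H-x_0I)}\,\mathrm dk ,
$$

so Fubini's theorem gives

$$
c_N(\xi)=\int_{\mathbb R}h(t)V_N(t)\,\mathrm dt+\frac Nd\int_{\mathbb R}h(t)\,m_+(z_t)\,\mathrm dt. \tag{4.2}
$$

We need bounds on $V_N$ along the whole line. Put $\delta=(1-|x_0|)/2$. For $|t|\le\delta d$ and large $N$, $b(z_t)$ is bounded below by a positive constant. For $|t|>\delta d$ we have $b(z_t)\ge2\eta/d\ge2\eta\delta/|t|$. Thus $1/b(z_t)\le C(1+|t|)$ for all $t$. From (3.4), and from (3.2) with $\Phi=1$, we get

$$
\|V_N(t)\|\le C(1+|t|),\qquad |\mathbb EV_N(t)|\le C(1+|t|)\frac dN,\qquad t\in\mathbb R. \tag{4.3}
$$

### 4.1. Mean

By (4.3), the first term in (4.2) has mean $O(d/N)$. The second term is nonrandom. To estimate it, fix $K\ge1$ and let $P$ be the Taylor polynomial of $m_+$ at $x_0$ of degree $K-1$. Since $m_+$ grows at most linearly,

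$$
|m_+(z)-P(z)|\le C_K|z-x_0|^K
$$

throughout the upper half-plane. All moments of $h$ vanish, because $\hat h=0$ near the origin. Hence $P$ contributes nothing to the integral, and the second term in (4.2) is $O(Nd^{-K-1})$. If $d\ge N^\alpha$, the choice $K\ge1/\alpha$ gives $\mathbb Ec_N(\xi)\to0$.

### 4.2. Covariance and convergence in distribution

For real $f$ with $\|f\|_*=\int(1+|t|)|f(t)|\,\mathrm dt<\infty$, put

$$
X_N(f)=\int f(t)\operatorname{Re}V_N(t)\,\mathrm dt,\qquad \sigma^2(f)=\iint f(t)f(u)\,\phi''(t-u)\,\mathrm dt\,\mathrm du .
$$

We claim that

$$
\mathbb Ee^{iX_N(f)}\to e^{-\sigma^2(f)/2}. \tag{4.4}
$$

For a compactly supported step function this is (3.8), since the mixed derivative of the covariance (1.2) is $\phi''(t-u)$. Such functions are dense for the norm $\|\cdot\|_*$. By (4.3), the left side of (4.4) is Lipschitz in this norm, uniformly in $N$. The right side is continuous because $\phi''$ is bounded. This proves the claim.

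Now $\phi''(t)=\frac12\int_0^\infty ke^{-2\eta k}\cos(kt)\,\mathrm dk$, so for the function $h$ in (4.1),

$$
\sigma^2(h)=\frac12\int_0^\infty ke^{-2\eta k}|\hat h(k)|^2\,\mathrm dk=\frac12\int_0^\infty|\xi(k)|^2\,\mathrm dk .
$$

By (4.2) and (4.3), $\operatorname{Re}[c_N(\xi)-\mathbb Ec_N(\xi)]=X_N(h)+O(d/N)$. Therefore

$$
\mathbb E\exp\big(i\operatorname{Re}[c_N(\xi)-\mathbb Ec_N(\xi)]\big)\to\exp\Big(-\frac14\int_0^\infty|\xi(k)|^2\,\mathrm dk\Big).
$$

Apply this to $\xi=\sum_j\alpha_j\xi_j$ with arbitrary complex $\alpha_j$. The left side becomes the characteristic function of the centered vector in Theorem 2.3, and the right side that of $Z$. This completes the proof. $\square$
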